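\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\tM}{\widetilde{\M}}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
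\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\title{The diagonal of the moduli space of Higgs bundles\\
is rationally equivalent to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation: Intersection numbers and algebraic cycles}

Let $\Sigma$ be a smooth connected projective curve of genus $g\geq2$. Let
$n\geq2$ and let $\Lambda$ be a line bundle on $\Sigma$ of degree $d$ coprime
to $n$. The stable Higgs bundles $(E,\Phi)$ of rank $n$ with
$\det E\cong\Lambda$ and $\tr\Phi=0$ form a smooth quasi-projective variety
$\M$ of dimension $2m$, where $m=(n^2-1)(g-1)$. Let $J$ be the Jacobian of
$\Sigma$. The group $\Gamma=J[n]$ acts on $\M$ by tensor product, and the
quotient is the moduli space for $PGL_n$.

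Prompted by Sen's conjecture on $L^2$ harmonic forms, Hausel
proved\footnote{Theorem 0.2.1 of \cite{Hau1}; see also \cite{Hau2}.} that over
$\C$ and for $n=2$ the forgetful map
\[ j_\M:H^*_{cpt}(\M,\Q)\to H^*(\M,\Q) \]
vanishes. Hausel and Rodriguez-Villegas \cite{HRV} found an arithmetic proof
and conjectured the same for $PGL_n$ in every rank. Heinloth \cite{Hei} proved
their conjecture. His theorem says that the origin of the Hitchin base is not a
support in the decomposition theorem. The study of supports has continued since,
see for example \cite{Che}.

These are statements about cohomology. The map $j_\M$ is induced by an algebraic
cycle, the diagonal $\Delta\subset\M\times\M$, and $j_\M=0$ means that $\Delta$
is homologically trivial. Several other cohomological properties of the Hitchin
system have been lifted to algebraic cycles \cite{HPL,MSY}. We do the same for
this one.

\subsection{Statement of the problem}

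\begin{problem}
Is $\Delta$ rationally equivalent to zero? Is every complete subvariety of $\M$
rationally equivalent to zero?
\end{problem}

Neither assertion is a formal consequence of $j_\M=0$. Let $Y$ be the blow-up of
$\Sigma\times\mathbb P^1$ at $4g-4$ general points, lying over $x_i\in\Sigma$.
Then $c_2(Y)=\sum x_i-2K_\Sigma\in\CH_0(Y)=\Pic(\Sigma)$ has degree zero and
infinite order. So the forgetful map of $T^*Y$ vanishes, but no positive
multiple of the zero section is rationally trivial. Moreover the group in which
$[\Delta]$ lives is very large. By Proposition~\ref{BB} it is the sum of the
groups $\CH_0(F\times F')$, over pairs of components of the fixed point set of
the $\C^*$-action on $\M$. Already for $n=2$ one component is a curve of
positive genus, so this group is infinite dimensional in Mumford's sense.

Our main result solves the problem with integer coefficients.

\begin{theorem}\label{main}
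Let $g\geq2$, $n\geq2$ and $\gcd(n,d)=1$. Over any algebraically closed field in
which $n$ is invertible,
\[ [\Delta]=0\quad\text{in}\quad\CH^{2m}(\M\times\M). \]
\end{theorem}

\begin{corollary}\label{cons}
Work over $\C$, and let $V\subset\M$ be any complete closed subvariety.
\begin{enumerate}
\item For every variety $Y$ the pushforward
$\CH_*(Y\times V)\to\CH_*(Y\times\M)$ is zero. In particular $V$ is rationally
equivalent to zero in $\M$.
\item The class $[\cO_\Delta]\in K_0(\M\times\M)$ is zero, and so is the
pushforward $G_i(V)\to K_i(\M)$ for every $i\geq0$.
\item The canonical morphism $M(\M)\to M^c(\M)$ of integral Voevodsky motives is
zero.
\item The map $H^*_{cpt}(\M,R)\to H^*(\M,R)$ is zero for every abelian group
$R$.
\end{enumerate}
\end{corollary}

The last item contains the theorems of Hausel and Heinloth.

For the $\Gamma$-invariant part of the diagonal we can allow parabolic
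structures and genus one. Let $\Delta_\gamma$ be the graph of $\gamma\in\Gamma$,
and put $\Delta^\Gamma=|\Gamma|^{-1}\sum_\gamma[\Delta_\gamma]$. We write
$e(\cdot)$ for the topological Euler characteristic.

\begin{theorem}\label{par}
Let $\Sigma$ be a complex curve of genus $g\geq1$ with finitely many marked
points, possibly none. Let $\M$ be the moduli space of stable, trace-free,
strongly parabolic Higgs bundles of rank $n\geq2$ with fixed determinant, for
any flag types and generic weights. Let $2m=\dim\M$, and let $\N\subset\M$ be
the locus $\Phi=0$. The following hold in $\CH^{2m}(\M\times\M)_\Q$.
\begin{enumerate}
\item If $g\geq2$, then $\Delta^\Gamma=0$.
\item If $g=1$, then $e(\N)>0$ and
$\Delta^\Gamma=\dfrac{(-1)^m}{e(\N)}\,[\N\times\N]\neq0$.
\end{enumerate}
\end{theorem}

This is a version for algebraic cycles of the prediction in
\cite[Conjecture 5.13]{Hau3} that the intersection form has rank $0$,
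respectively $1$, in these cases. It also removes the coprimality assumption for
$PGL_n$.

\begin{corollary}\label{sing}
Let $\Sigma$ be a complex curve of genus $g\geq2$, let $n\geq2$, and let
$\Lambda$ have any degree. Let $\M^{ss}$ be the moduli space of semistable
trace-free Higgs bundles of rank $n$ and determinant $\Lambda$. Then
$\Delta^\Gamma=0$ in $\CH_*(\M^{ss}\times\M^{ss})_\Q$.
\end{corollary}

\subsection{Structure and Results}

Section~\ref{facts} collects known facts. Section~\ref{cycles} reduces the
problem to cycles $\delta_\tau$, which record the components of the nilpotent
cone together with their projections to the fixed point set. The argument with
generic points there is in the manner of Bloch and Srinivas \cite{BS}.

In Section~\ref{fixed} we show that the class of a fixed point depends only on
the determinants of its graded pieces. This rests on a Porteous formula for the
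diagonal, as in Ellingsrud--Str\o mme \cite{ES}, Beauville \cite{Bea} and
Markman \cite{Mar}. Its use for zero-cycles is an idea of Marian and Zhao
\cite{MZ}.

In Section~\ref{moving} we move the components of the nilpotent cone into
Hitchin fibres over reducible spectral curves. This deformation is Heinloth's.
We carry the determinants along with it, which by Section~\ref{fixed} is enough
to recover the invariant part of $\delta_\tau$. The component $\N$ is left over.
As in \cite{Hau1,Hei}, it is handled by its Euler characteristic. This proves
Theorem~\ref{par} in Section~\ref{proofpar}.

Section~\ref{variant} treats the non-trivial characters of $\Gamma$, using the
endoscopic theorem of Maulik--Shen \cite{MS} and Hoskins--Pepin Lehalleur
\cite{HPL}. At that point $[\Delta]$ is known to be torsion.
Section~\ref{proofmain} removes the torsion, by Roitman's theorem and a
monodromy argument.

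\section{General facts}\label{facts}

We work over $\C$ until Section~\ref{proofmain}. Sections
\ref{facts}--\ref{proofpar} are written in the generality of Theorem~\ref{par}.
Weights are \emph{generic} if, for numerical reasons, no proper non-zero
subbundle can have the parabolic slope of the whole bundle. Without marked
points this means $\gcd(n,d)=1$.

We may take the weights to be rational. Parabolic bundles are then vector
bundles on an orbifold curve $\rho:\fS\to\Sigma$, and strongly parabolic Higgs
fields are maps $E\to E\otimes K$, where $K$ is the canonical bundle of
$\fS$.\footnote{Cf. \cite{BMW}. For Theorem~\ref{main} one can read $\fS=\Sigma$
throughout.} We write $\det E$ for $\det\rho_*E$. For every field $k\supset\C$
one has $K_0(\fS_k)=\Pic^0(\Sigma_k)\oplus\Z^b$. The second summand does not
depend on $k$. It records the rank, the degree and the multiplicities at the
marked points, which we call the \emph{discrete invariants}. Thus a class in
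$K_0(\fS_k)$ is determined by its determinant and its discrete invariants.

We use the following standard results.\footnote{Cf. \cite{Hit,Nit,Sim1,Bia},
Chapter 4 of \cite{Hau1} and Section 3 of \cite{HH}. For the parabolic moduli
spaces cf. \cite{Yok,BR,BY}.}

\begin{itemize}
\item $\M$ is smooth and quasi-projective of dimension $2m$, where
$m=-\chi(\End_0E)$. It contains $T^*\N$ as an open subset. The group $\C^*$ acts
by scaling $\Phi$, and $\M$ has a symplectic form of weight one. The Hitchin map
$h:\M\to\A$ is proper and equivariant, and the weights on the vector space $\A$
are positive. The space $\tM=(\M\times J)/\Gamma$ of trace-free Higgs bundles
with varying determinant carries a $\C^*$-equivariant universal Higgs bundle. A
non-zero morphism between stable Higgs bundles of the same slope is an
isomorphism.

\item A fixed point of $\C^*$ has a unique grading $E=\bigoplus_{k=0}^\ell E_k$
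with $E_k\neq0$ and $\Phi(E_k)\subset E_{k-1}\otimes K$. Its \emph{type} $\tau$
is the list of the discrete invariants of the $E_k$. We put $n_k=\rank E_k$.
Finitely many types occur, and we consider only these. The fixed points of type
$\tau$ form smooth projective varieties $F_\tau\subset\M$ and
$\tF_\tau=(F_\tau\times J)/\Gamma\subset\tM$. We do not yet assume that they are
connected. The type with $\ell=0$ gives $\N$.

\item The upward flow $U_\tau$ and the downward flow $D_\tau$ consist of the
points whose limit as $t\to0$, respectively $t\to\infty$, lies in $F_\tau$. Both
are Zariski locally trivial bundles of affine spaces over $F_\tau$, and they
meet transversally along $F_\tau$. Since the symplectic form has weight one, the
fibres of $U_\tau\to F_\tau$ have dimension $m$, and $D_\tau$ has pure dimension
$m$. The $U_\tau$ partition $\M$. The $D_\tau$ partition the nilpotent cone
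$N=h^{-1}(0)$, which is a deformation retract of $\M$.

\item A point $(E,\Phi)$ lies in $D_\tau$ if and only if it has a filtration by
subbundles $0=W_{-1}\subset W_0\subset\dots\subset W_\ell=E$ such that
$\Phi(W_k)\subset W_{k-1}\otimes K$ and $(\gr^WE,\gr\Phi)$ is stable of type
$\tau$. This graded Higgs bundle is then the limit as $t\to\infty$.
\end{itemize}

The next lemma is also known. We recall how it reduces to the case without
marked points.

\begin{lemma}\label{euler}
The variety $\N$ is irreducible and unirational. We have $e(\N)=0$ if $g\geq2$,
and $e(\N)>0$ if $g=1$.
\end{lemma}

\begin{proof}
After a fixed twist, every underlying vector bundle is an extension of its
determinant by $\cO^{n-1}$. So $\N$ is the image of an open subset of a flag
bundle over a vector space. Without marked points, $\N$ is a point for $g=1$,
and $e(\N)=0$ for $g\geq2$ by \cite{NR}.

Now suppose there are marked points. Refining the flags, with nearby weights,
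replaces $\N$ by a flag bundle over $\N$, so we may assume that the flags are
full. Crossing a wall in the space of weights exchanges two projective bundles
over the same base.\footnote{Cf. \cite{BH,BY} and Section 7 of \cite{Tha}.} The
base parametrizes pairs $(E',E'')$ of stable parabolic bundles, of ranks
$n',n''>0$, with $\det E'\otimes\det E''\cong\Lambda$. The torus $J$ acts on it
with finite stabilizers, by $(E'\otimes L^{n''},E''\otimes L^{-n'})$. So the
base has Euler characteristic zero, and $e(\N)$ is independent of the weights.
By Hecke modifications at a marked point we may assume that $d=1$. For small
weights, $\N$ is then a bundle of flag varieties over the moduli space without
marked points.
\end{proof}

\section{Cycles on the nilpotent cone $N$}\label{cycles}

Choose a smooth projective $\Gamma$-equivariant compactification
$\widehat D_\tau$ of $D_\tau$ on which the limit map and the inclusion extend to
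morphisms $p_\tau:\widehat D_\tau\to F_\tau$ and
$i_\tau:\widehat D_\tau\to\M$.

\begin{definition}
We set
\[ \delta_\tau=(p_\tau,i_\tau)_*[\widehat D_\tau]\in\CH_m(F_\tau\times\M),
\qquad r_\tau=p_{\tau*}\,i_\tau^*:\CH_m(\M)\to\CH_0(F_\tau). \]
We also apply $r_\tau$ to a factor $\M$ of a product.
\end{definition}

The cycle $\delta_\tau$ is the closure of the graph of the limit map, and
$r_\tau$ is the operator which it induces. So neither depends on the
compactification. Note that $(r_\tau\times1)[\Delta]=\delta_\tau$.

\begin{proposition}\label{BB}
\begin{enumerate}
\item For any variety $Y$ we have $\CH_k(Y\times\M)=0$ if $k<m$. Also
$\CH_k(\M\times\M)=0$ if $k<2m$.
\item The maps $r_\tau\times r_\sigma$ give an isomorphism
$\CH_{2m}(\M\times\M)\cong\bigoplus_{\tau,\sigma}\CH_0(F_\tau\times F_\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pullback to an affine space bundle is surjective on Chow groups
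\cite[Proposition 1.9]{Ful}. With the localization sequence this gives the first
part.

For the second part let $\C^*$ act diagonally on $X=\M\times\M$, and embed $X$
equivariantly in a projective space. Number the connected components $F_j$ of
the fixed point set so that the moment map is non-decreasing. Let $U_j$, $D_j$
and $r_j$ be the corresponding flows and operators. Then
$X_j=\bigcup_{j'\geq j}U_{j'}$ is closed, and $\overline D_j\cap X_j=F_j$.

By transversality, $r_j$ sends $\alpha\in\CH_{2m}(X_j)$ to the restriction of
$\alpha|_{U_j}$ to the section $F_j$. This restriction is an isomorphism
$\CH_{2m}(U_j)\to\CH_0(F_j)$. So $r_j$ maps $\CH_{2m}(X_j)$ onto $\CH_0(F_j)$,
and its kernel is the image of $\CH_{2m}(X_{j+1})$. Induction on $j$ finishes
the proof.
\end{proof}

Let $Y$ be smooth and projective. A class $\alpha\in\CH_m(Y\times N)$ restricts
over each generic point $\eta$ of $N$ to a class in $\CH_0(Y_\eta)$. We call
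these the \emph{generic parts} of $\alpha$.

A correspondence $\Psi\in\CH_{\dim F_\sigma}(F_\sigma\times Y)$, acting on the
first factor, gives a class $\Psi_*\delta_\sigma\in\CH_m(Y\times\M)$.
Explicitly, pull $\Psi$ back to $\widehat D_\sigma\times Y$ and push it forward
by $i_\sigma$. This produces a class on $Y\times\overline D_\sigma$. Its generic
parts on $D_\sigma$ are the pullbacks of the generic fibres of $\Psi$ over
$F_\sigma$, and its other generic parts are zero.

\begin{proposition}\label{generic}
\begin{enumerate}
\item The image of $\alpha\in\CH_m(Y\times N)$ in $\CH_m(Y\times\M)$ depends
only on the generic parts of $\alpha$.
\item Any prescribed generic parts on $D_\sigma$ are those of
$\Psi_*\delta_\sigma$ for some $\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that all generic parts of $\alpha$ vanish. By the localization sequence,
$\alpha$ is a combination of subvarieties $Z\subset Y\times N$ whose image $V$
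in $N$ has dimension less than $m$. Let $V'\to V$ be a resolution, and let
$Z'\subset Y\times V'$ be the strict transform of $Z$. Then $[Z]$ is obtained by
applying the correspondence $Z'$ to the graph of $V'\to\M$. This graph lies in
$\CH_{\dim V}(V'\times\M)$, which is zero by Proposition~\ref{BB}. Hence $[Z]=0$
in $\CH_m(Y\times\M)$.

The second part holds because $D_\sigma\to F_\sigma$ is an affine space bundle,
so that pullback from $Y\times F_\sigma$ to $Y\times D_\sigma$ is surjective on
Chow groups.
\end{proof}

\section{Zero-cycles on the fixed point set $F_\tau$}\label{fixed}

Let $A_\tau=\prod_{k=0}^\ell\Pic^{d_k}(\Sigma)$, where $d_k$ is the degree of
$\det E_k$. Define
\[ a:\tF_\tau\to A_\tau,\qquad a(E,\Phi)=(\det E_0,\dots,\det E_\ell). \]
We also write $a$ for the restriction to $F_\tau$.

Let $E$ and $E'$ be the two graded universal Higgs bundles on
$\tF_\tau\times\tF_\tau\times\fS$, and let $\pi$ be the projection along $\fS$.
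Put
\begin{equation}\label{xi}
\xi=\sum_k\pi_!\bigl(E_k^*\otimes(E'_{k-1}\otimes K-E'_k)\bigr)
\in K_0(\tF_\tau\times\tF_\tau).
\end{equation}

\begin{lemma}\label{porteous}
The variety $\tF_\tau$ has pure dimension $f=\rank\xi+1$, and the class of its
diagonal is $c_f(\xi)$.
\end{lemma}

\begin{proof}
We have $\xi=-R\pi_*\mathcal C$ for the two-term complex
\[ \mathcal C=\Bigl(\bigoplus_k\Hom(E_k,E'_k)\longrightarrow
\bigoplus_k\Hom(E_k,E'_{k-1})\otimes K\Bigr),\qquad
\psi\mapsto\Phi'\psi-\psi\Phi. \]
At a point $(x,x')$, the space $\Hy^0(\mathcal C)$ consists of the graded
morphisms of Higgs bundles. It is $\C$ if $x=x'$ and zero otherwise. By Serre
duality, $\Hy^2(\mathcal C)$ is dual to the space of morphisms of Higgs bundles
$E'\to E$ which raise the grading by one. Such a morphism kills $E'_\ell$, so it
is not an isomorphism, so it is zero.

Thus $R\pi_*\mathcal C$ is represented by a map of vector bundles $V^0\to V^1$
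which fails to be injective exactly on the diagonal. At $(x,x)$ we have
$\Hy^1(\mathcal C)=T_x\tF_\tau$, and this gives the dimension. Near $(x,x)$ we
can split off an isomorphism from $V^0\to V^1$. What remains is a section of a
bundle of rank $f$. Its derivative in the second variable is, up to sign, the
Kodaira--Spencer isomorphism $T_x\tF_\tau\to\Hy^1(\mathcal C)$. So the
degeneracy scheme is the reduced diagonal, and it has the expected codimension.
Porteous' formula \cite[Theorem 14.4]{Ful} gives the result.
\end{proof}

\begin{proposition}\label{points}
\begin{enumerate}
\item The variety $\tF_\tau$ is connected. Hence $\Gamma$ permutes the
components of $F_\tau$ transitively.
\item There is a correspondence
$\Theta\in\CH_{\dim A_\tau}(A_\tau\times F_\tau)$ such that, for every field
$k\supset\C$ and every $x\in F_\tau(k)$,
\[ \Theta_*[a(x)]=\sum_{\gamma\in\Gamma}[\gamma x]
\quad\text{in}\quad\CH_0((F_\tau)_k). \]
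\end{enumerate}
\end{proposition}

\begin{proof}
Fix a point $(E^0,\Phi^0)$ of $\tF_\tau$ and Poincar\'e bundles $\mathcal P_i$
on $\Pic^{d_i}(\Sigma)\times\Sigma$. In (\ref{xi}) replace each $E_i$ by
\[ [E^0_i]+[\rho^*\mathcal P_i]-[\rho^*\det E_i^0]\in K_0(A_\tau\times\fS). \]
This gives a class on $A_\tau\times\tF_\tau$. Let $\widetilde\Theta$ be its
$f$-th Chern class.

Let $x\in\tF_\tau(k)$. At $a(x)$ the displayed class has the same determinant
and discrete invariants as the $i$-th graded piece of $x$. So the two agree in
$K_0(\fS_k)$. Restricting Lemma~\ref{porteous} to $\{x\}\times\tF_\tau$, we
obtain
\[ \widetilde\Theta_*[a(x)]=[x]\quad\text{in}\quad\CH_0((\tF_\tau)_k). \]
Since $A_\tau$ is connected, all closed points of $\tF_\tau$ are algebraically
equivalent. This proves the first part.

For the second, pull $\widetilde\Theta$ back along the \'etale $\Gamma$-cover
$F_\tau\times J\to\tF_\tau$, and push it forward along
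$F_\tau\times J\to F_\tau$. For $x\in F_\tau(k)$ these operations take $[x]$ to
$\sum_\gamma[\gamma x]$.
\end{proof}

\begin{remark}
Without marked points, the connectedness of $\tF_\tau$ was proved by Heinloth
\cite{Hei} by wall-crossing. The argument above goes back to Mukai, cf.
\cite{MZ}.
\end{remark}

The next lemma follows Markman \cite{Mar}. It is needed only in
Section~\ref{proofmain}.

\begin{lemma}\label{free}
If there are no marked points, then $H^*(\tF_\tau,\Z)$ is torsion-free.
\end{lemma}

\begin{proof}
The bundles $E_k$ define a map $\phi$ from $\tF_\tau$ to a component $B$ of
$\prod_k\mathrm{Map}(\Sigma,BU(n_k))$. In topological $K$-theory $\pi_!$ is the
Gysin map along $\Sigma$, so $c_f(\xi)$ is pulled back from $B\times B$ by
$\phi\times\phi$. The homology of $B$ is torsion-free and finitely generated in
each degree \cite[Theorem 2.15]{AB}. By the K\"unneth formula, the class of the
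diagonal of $\tF_\tau$ is therefore a sum $\sum x_i\times y_i$ of products of
integral classes. Every class $z$ then equals $\sum\pm(\int z\,x_i)\,y_i$, and
this is zero if $z$ is torsion.
\end{proof}

\section{Moving the downward flows $D_\tau$}\label{moving}

Let $\mu$ be the slope of the bundles in $\M$. For a coherent sheaf $S$ on $\fS$
put $\nu(S)=\deg S-\mu\rank S$.

\begin{definition}
Let $V_\bullet$ be a finite increasing filtration, by subsheaves, of a sheaf
with $\nu=0$. Its \emph{weight} is
\[ w(V)=\sum_k k\,\nu(\gr^V_k)=-\sum_k\nu(V_k). \]
It depends only on the discrete invariants of the graded pieces. So each type
$\tau$ has a weight $w(\tau)$.
\end{definition}

Up to a constant factor this is the invariant by which Heinloth orders the
components of $N$. We need the following inequality for it.

\begin{lemma}\label{weight}
Let $(E,\Phi)\in D_\sigma$, and let $W_\bullet$ be its filtration from
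Section~\ref{facts}. Let $V_\bullet$ be a finite filtration of $E$ by subsheaves
with $\Phi(V_k)\subset V_{k-1}\otimes K$. Then $w(V)\geq w(\sigma)$. If equality
holds, then $V_\bullet$ is $W_\bullet$ up to a shift of indices.
\end{lemma}

\begin{proof}
Let $G=\bigoplus_bG_b=\gr^WE$, and let $V_aG_b$ be the image of $V_a\cap W_b$ in
$G_b$. The map $\gr\Phi$ sends $V_aG_b$ into $V_{a-1}G_{b-1}\otimes K$. So the
subsheaves
\[ S_c=\bigoplus_bV_{b+c}G_b\subset G \]
are invariant under $\gr\Phi$. Put
$G_{ab}=\gr^V_a\gr^W_bE\cong\gr^W_b\gr^V_aE$. Then
\[ w(V)-w(W)=\sum_{a,b}(a-b)\,\nu(G_{ab})=w(S)=-\sum_c\nu(S_c). \]
Since $(G,\gr\Phi)$ is stable, $\nu(S_c)\leq0$, with equality only for $S_c=0$
or $S_c=G$. This proves the inequality.

If equality holds, there is an integer $c$ such that $G_{ab}=0$ unless $a=b+c$.
The sheaves $V_{b+c}/(V_{b+c}\cap W_b)$ and $W_b/(V_{b+c}\cap W_b)$ are filtered
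by pieces $G_{a'b'}$ with $a'\neq b'+c$. So both are zero, and $V_{b+c}=W_b$.
\end{proof}

\begin{theorem}\label{relation}
Let $\tau$ be a type with $\ell\geq1$. There are an integer $c>0$ and
correspondences $\Psi_\sigma$ from $F_\sigma$ to $A_\tau$ such that
\[ c\,a_*\delta_\tau+\sum_{w(\sigma)<w(\tau)}\Psi_{\sigma*}\delta_\sigma=0
\quad\text{in}\quad\CH_m(A_\tau\times\M). \]
\end{theorem}

\begin{proof}
Since $g\geq1$ and $\ell\geq1$, we can choose holomorphic one-forms
$\omega_0,\dots,\omega_\ell$ on $\Sigma$, not all zero, with
$\sum n_k\omega_k=0$. Let $Q$ be the scheme of quadruples
$(E,\Phi,V_\bullet,t)$ of the following kind. The pair $(E,\Phi)$ lies in $\M$,
and $t\in\C$. The filtration $0=V_{-1}\subset V_0\subset\dots\subset V_\ell=E$
is by subsheaves, its graded pieces have the discrete invariants $\tau$, and
\[ (\Phi-t\omega_k)(V_k)\subset V_{k-1}\otimes K\qquad(0\leq k\leq\ell). \]
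These are closed conditions in a relative flag Quot scheme.\footnote{Cf.
\cite{OS} for the orbifold case.} So $Q$ is proper over $\M\times\C$.

The characteristic polynomial of $\Phi$ is $\prod_k(y-t\omega_k)^{n_k}$. As a
function of $t$ this is a non-constant, hence finite, map $\C\to\A$. Therefore
$Q$ is proper over $\M$. The determinants of the $\gr^V_k$ then give a proper
morphism
\[ \varphi:Q\to A_\tau\times\M. \]
Our relation will be the image under $\varphi$ of a divisor of the function $t$.

\medskip\noindent\emph{The dimension of $Q$.}
Let $Q^\circ\subset Q$ be the open subset where the $V_k$ are subbundles. We
claim that every component of $Q^\circ$ has dimension at least $m+1$.

For a bundle with such a flag, let $\mathfrak p\subset\End_0E$ consist of the
endomorphisms which preserve the flag. Let $\mathfrak n\subset\mathfrak p$
consist of those which map each $V_k$ into $V_{k-1}$. The stack of flagged
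bundles of type $\tau$, with an isomorphism $\det E\cong\Lambda$, is smooth of
dimension $-\chi(\mathfrak p)$.

Work on a smooth affine chart of this stack. Choose an effective divisor $H$,
away from the marked points, such that $H^1(\mathfrak n\otimes K(H))=0$ at all
points of the chart. Then the section $(\omega_k\cdot\mathrm{id})_k$ of
$(\mathfrak p/\mathfrak n)\otimes K$ lifts, over the chart, to a section
$\Phi_1$ of $\mathfrak p\otimes K(H)$. The admissible Higgs fields are the sums
$t\Phi_1+v$, with $v\in H^0(\mathfrak n\otimes K(H))$, whose polar part
vanishes. This polar part lies in $H^0(\mathfrak n\otimes K(H)|_H)$. So the
number of unknowns $(t,v)$ minus the number of equations is
$1+\chi(\mathfrak n\otimes K)$.

Since $\mathfrak n^*\cong\End_0E/\mathfrak p$, Serre duality shows that every
component of the stack of solutions has dimension at least
\[ -\chi(\mathfrak p)+1-\chi(\End_0E/\mathfrak p)=1-\chi(\End_0E)=m+1. \]
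The stable locus of this stack is a $\mu_n$-gerbe over $Q^\circ$. The claim
follows.

\medskip\noindent\emph{The fibre at $t=0$.}
This fibre $Q_0$ maps to $N$. By Lemma~\ref{weight}, its image meets $D_\sigma$
only if $\sigma=\tau$ or $w(\sigma)<w(\tau)$. By the same lemma there is exactly
one point of $Q_0$ over each $x\in D_\tau$, given by $V_\bullet=W_\bullet$. This
point lies in $Q^\circ$, and $\varphi$ maps it to $(a(p_\tau(x)),x)$.

Let $\eta$ be a generic point of $D_\tau$, and let $\eta'$ be the point of $Q_0$
over it. Since $\eta$ is a generic point of $N$, the closure of $\eta'$ is a
component of $Q_0$ of dimension $m$. Take any component of $Q$ through $\eta'$.
By the claim and Krull's theorem, it has dimension exactly $m+1$, and $t$ does
not vanish identically on it.

Let $P$ be the set of all these components, for all $\eta$. Let $\alpha$ be the
sum of the divisors of $t$ on the members of $P$. It is an effective $m$-cycle
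on $Q_0$, in which each $\eta'$ has positive multiplicity. The group $\Gamma$
acts on $Q$, preserving $t$ and $P$. By Proposition~\ref{points} it permutes the
points $\eta'$ transitively. So they all have the same multiplicity $c$.

Thus $\varphi_*\alpha$ is a cycle on $A_\tau\times N$ whose generic parts on
$D_\tau$ are those of $c\,a_*\delta_\tau$. Its generic parts on any other
$D_\sigma$ vanish unless $w(\sigma)<w(\tau)$. Since $\varphi$ is proper,
$\varphi_*\alpha$ is rationally equivalent to zero on $A_\tau\times\M$. Now
apply Proposition~\ref{generic}.
\end{proof}

\section{Proof of Theorem~\ref{par}}\label{proofpar}

In this section all Chow groups have rational coefficients. For a class $\alpha$
on $Y\times\M$, let $\alpha^\Gamma$ be its average under $\Gamma$ acting on the
factor $\M$. Averaging commutes with correspondences acting on $Y$.

\begin{proposition}\label{rankone}
For every $\tau$ there is a class $\theta_\tau\in\CH_0(F_\tau)$ with
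$\delta_\tau^\Gamma=\theta_\tau\times[\N]$.
\end{proposition}

\begin{proof}
First let $\ell=0$, so that $\delta_\tau$ is the diagonal of $\N$. Since $\N$ is
unirational, the degree map $\CH_0(\N_k)\to\Q$ is an isomorphism for every field
$k\supset\C$. So $\delta_\tau$ has the same generic part as $[x]\times[\N]$,
where $x$ is any closed point of $\N$. By Proposition~\ref{generic} the two
classes are equal.

For $\ell\geq1$ we use induction on $w(\tau)$. A correspondence acting on the
first factor takes a class of the form $\theta\times[\N]$ to another one. So by
averaging Theorem~\ref{relation}, we find that $a_*\delta^\Gamma_\tau$ has this
form. Hence so does $\Theta_*a_*\delta_\tau^\Gamma$.

Apply Proposition~\ref{points} to the generic points of $F_\tau$. It shows that
$\Theta\circ a$ has the same generic fibres as the sum of the graphs of the
elements of $\Gamma$. The cycle $\delta_\tau$ is invariant under the diagonal
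action of $\Gamma$. So Proposition~\ref{generic} gives
\[ \Theta_*a_*\delta_\tau=\sum_\gamma(\gamma\times1)_*\delta_\tau
=\sum_\gamma(1\times\gamma^{-1})_*\delta_\tau=|\Gamma|\,\delta_\tau^\Gamma. \]
Averaging both sides yields
$\Theta_*a_*\delta_\tau^\Gamma=|\Gamma|\,\delta_\tau^\Gamma$, which completes
the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{par}]
The normal bundle of $\N$ in $\M$ is $T^*\N$. So the self-intersection number of
$\N$ is $s=(-1)^me(\N)$.

The class $r_\sigma[\N]$ is obtained by restricting $\delta_\sigma$ to
$F_\sigma\times\N$ and pushing forward to $F_\sigma$. Since $\Gamma$ preserves
$\N$, we may use $\delta_\sigma^\Gamma$ in place of $\delta_\sigma$. This gives
$r_\sigma[\N]=s\,\theta_\sigma$. Consequently
\[ (r_\tau\times r_\sigma)\Delta^\Gamma=(1\times r_\sigma)\delta_\tau^\Gamma
=s\,\theta_\tau\times\theta_\sigma,\qquad
(r_\tau\times r_\sigma)[\N\times\N]=s^2\,\theta_\tau\times\theta_\sigma. \]
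By Proposition~\ref{BB} we get $\Delta^\Gamma=0$ if $s=0$, and
$\Delta^\Gamma=s^{-1}[\N\times\N]$ if $s\neq0$. In the second case the class is
non-zero, because $\N\times\N$ has self-intersection number $s^2$.
Lemma~\ref{euler} says which case occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sing}]
Mark one point, take a line in the fibre there as the flag, and give it a small
weight. This weight is generic. Let $\M$ be the resulting parabolic moduli
space, of dimension $\dim\M^{ss}+2(n-1)$.

The closed locus in $\M$ where $\Phi$ has zero residue maps to $\M^{ss}$ by
forgetting the line. This map is proper, because it commutes with the Hitchin
maps. The stable locus is dense in $\M^{ss}$ \cite{Fal,Sim2}, and over it we get
a $\mathbb P^{n-1}$-bundle. This bundle is cut out in $\M$ by the residue, so
its normal bundle restricts to the cotangent bundle on each $\mathbb P^{n-1}$.
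Let $Z$ be its closure in $\M$.

Cap $[Z\times Z]$ with $[\Delta_\gamma]\in\CH^*(\M\times\M)$ and push forward to
$\M^{ss}\times\M^{ss}$. The result is a cycle of dimension $\dim\M^{ss}$,
supported on the graph of $\gamma$. So it is a multiple of that graph. Computing
over the stable locus, we find that the multiple is
$\int c_{n-1}(T^*\mathbb P^{n-1})=(-1)^{n-1}n$. Now sum over $\gamma$ and apply
Theorem~\ref{par}.
\end{proof}

\section{The variant part of the diagonal}\label{variant}

From now on $g\geq2$ and there are no marked points. The Weil pairing matches a
non-trivial character $\kappa$ of $\Gamma$ with an element $\gamma\in\Gamma$ of
some order $q>1$. This element defines a connected \'etale cover
$\varpi:\Sigma'\to\Sigma$, with cyclic Galois group $G$ of order $q$.

Let $\M'$ be the moduli space of stable Higgs bundles $(E',\Phi')$ on $\Sigma'$,
of rank $n/q$ and degree $d$, with $\det\varpi_*E'\cong\Lambda$ and
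$\tr\varpi_*\Phi'=0$. The fixed locus $\M^\gamma\subset\M$ of $\gamma$ is smooth
and equals $\M'/G$.\footnote{Cf. Section 7 of \cite{HT} and Section 1 of
\cite{MS}.} Let $2d_\gamma$ be its codimension, and let
$h^\gamma:\M^\gamma\to\A$ be the restriction of $h$.

We quote the following theorem. Here $DM(\A)$ is the category of motivic sheaves
on $\A$ with coefficients in $\Q(\zeta_n)$, and a subscript $\kappa$ denotes the
isotypic summand. The Betti realization of $\beta$ is the isomorphism of
\cite[Theorem 0.3]{MS}. The motivic statement is the construction by which
\cite[Theorem 1.1]{HPL} is proved, see Section 1.2 of that paper.

\begin{theorem}[Maulik--Shen, Hoskins--Pepin Lehalleur]\label{endo}
There is a morphism
\[ \beta:(h_*\one)_\kappa\to(h^\gamma_*\one)_\kappa(-d_\gamma)[-2d_\gamma] \]
in $DM(\A)$ whose direct image under $\A\to\operatorname{Spec}\C$ is an
isomorphism. In particular
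$H^i(\M,\C)_\kappa\cong H^{i-2d_\gamma}(\M^\gamma,\C)_\kappa$.
\end{theorem}

For a smooth variety $X$, duality \cite{Voe} gives an isomorphism
\begin{equation}\label{dual}
\Hom(M(X),M^c(X))\cong\CH_{\dim X}(X\times X),
\end{equation}
which takes the canonical morphism to the diagonal. If $f$ is the structure map
of $X$, the dual of the canonical morphism is the natural map
$f_!\one\to f_*\one$.

\begin{proposition}\label{torsion}
The class $[\Delta]\in\CH^{2m}(\M\times\M)$ is torsion.
\end{proposition}

\begin{proof}
Fix $\kappa\neq1$. Let $T$ be the kernel of the trace map
$H^0(\Sigma',K_{\Sigma'})\to H^0(\Sigma,K_\Sigma)$. It has dimension
$(q-1)(g-1)>0$. Splitting off the trace of $\Phi'$ writes $\M'$ as a product
with one factor $T$. So $\M'$ has an affine line as a factor. The diagonal of
the affine line is a principal divisor, so the diagonal of $\M'$ is rationally
trivial. Pushing forward, we see that the diagonal of $\M^\gamma$ is torsion.

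Let $f:\A\to\operatorname{Spec}\C$, and let $j:f_!\to f_*$ be the natural
transformation. Since $h^\gamma$ is proper, (\ref{dual}) shows that $j$ vanishes
on $h^\gamma_*\one$. So it vanishes on the target of $\beta$. By naturality,
\[ f_*(\beta)\circ j=j\circ f_!(\beta)=0. \]
As $f_*(\beta)$ is an isomorphism, $j$ vanishes on $(h_*\one)_\kappa$.

This holds for every $\kappa\neq1$. So the map $j$ for $h_*\one$ is unchanged by
composing it with the projector onto the $\Gamma$-invariants. By (\ref{dual})
this says that $[\Delta]=\Delta^\Gamma$, with coefficients in $\Q(\zeta_n)$ and
hence in $\Q$. Now apply Theorem~\ref{par}.
\end{proof}

We also need a cohomological consequence of Theorem~\ref{endo}.

\begin{lemma}\label{conn}
Each $F_\tau$ is connected.
\end{lemma}

\begin{proof}
We use induction on the rank, for all curves of genus at least two at once. In
rank one there is nothing to prove.

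The space $H^{2m}(\M,\C)=H^{2m}(N,\C)$ is the permutation representation of
$\Gamma$ on the components of the $F_\tau$. By Proposition~\ref{points}, it is
enough to show that this representation is trivial. By Theorem~\ref{endo}, it is
enough to show that $\Gamma$ acts trivially on
$H^{2m-2d_\gamma}(\M',\C)^G$ for each $\gamma\neq0$.

The space $\M'$ retracts onto its nilpotent cone $N'$, which has pure dimension
$m-d_\gamma$. The determinant fibres $N'$ over a coset
$P\subset\Pic^d(\Sigma')$ of the kernel of the norm map
$\Nm:\Pic(\Sigma')\to\Pic(\Sigma)$. The fibres are nilpotent cones on $\Sigma'$,
of rank $n/q$ and fixed determinant. By induction, the components of $N'$ are
indexed by pairs consisting of a type and a component of $P$.

Let $s$ generate $G$. The map $L\mapsto s^*L\otimes L^{-1}$ sends
$\Pic(\Sigma')$ onto $\ker\Nm$, cf. \cite{NR}, and it kills pullbacks from
$\Sigma$. Through the degree of $L$, it therefore induces a surjection
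$\Z/q\to\pi_0(\ker\Nm)$. The element $s$ acts on $\pi_0(P)$ as translation by
the image of $d$. This action is transitive, because $\gcd(d,q)=1$. So the
$G$-orbits of components of $N'$ are indexed by types. Since $\Gamma$ preserves
types, the result follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

By Proposition~\ref{BB}, the theorem over $\C$ amounts to the vanishing of the
classes
\[ z_{\tau\sigma}=(r_\tau\times r_\sigma)[\Delta]\in
\CH_0(F_\tau\times F_\sigma). \]
They are torsion by Proposition~\ref{torsion}. The projection of
$z_{\tau\sigma}$ to $F_\sigma$ is the torsion class
\[ u_{\tau\sigma}=r_\sigma[\overline D_\tau]\in\CH_0(F_\sigma), \]
and its projection to $F_\tau$ is $u_{\sigma\tau}$.

Roitman's theorem \cite{Roi} states that on a smooth connected projective
complex variety, the Albanese map is injective on torsion zero-cycles. It
applies to $F_\tau\times F_\sigma$ by Lemma~\ref{conn}. So it is enough to prove
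that
\begin{equation}\label{goal}
\alb(u_{\tau\sigma})=0\quad\text{in }\Alb(F_\sigma),
\text{ for all }\tau,\sigma.
\end{equation}
Let $B_\sigma$ be the identity component of $\Alb(F_\sigma)^\Gamma$.

\begin{lemma}\label{albanese}
\begin{enumerate}
\item The map $a$ induces a homomorphism
$B_\sigma\to\Alb(A_\sigma)=J^{\ell+1}$ with finite kernel.
\item The point $\alb(u_{\tau\sigma})$ lies in $B_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{points} we have $\Theta_*a_*=\sum_\gamma\gamma_*$ on
$\Alb(F_\sigma)$. On $B_\sigma$ this is multiplication by $|\Gamma|$, which
proves the first part.

For the second we may assume that $b=\dim F_\sigma$ is positive. The maps
$p_\sigma,i_\sigma$ and the subvariety $\overline D_\tau$ are
$\Gamma$-equivariant. Apply the operation $X\mapsto(X\times J)/\Gamma$ to all of
them, and repeat the definition of $u_{\tau\sigma}$. We obtain a class
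$\tilde u\in\CH^b(\tF_\sigma)$ whose pullback to $F_\sigma\times J$ is
$u_{\tau\sigma}\times[J]$. So $\tilde u$ is torsion, and it restricts to
$u_{\tau\sigma}$ on $F_\sigma$.

By Lemma~\ref{free}, the integral cohomology class of $\tilde u$ is zero. So
$\tilde u$ has an Abel--Jacobi invariant in the intermediate Jacobian
$J^{2b-1}(\tF_\sigma)$. The restriction map
\[ J^{2b-1}(\tF_\sigma)\to J^{2b-1}(F_\sigma)=\Alb(F_\sigma) \]
is $\Gamma$-equivariant, and it takes this invariant to $\alb(u_{\tau\sigma})$.
The source is a connected torus. The group $\Gamma$ acts trivially on it,
because its action on $\tF_\sigma$ extends to the connected group $J$. Hence the
image lies in $B_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The generic curve.}
Let $S$ be the smooth irreducible complex variety which parametrizes
tricanonically embedded curves of genus $g$, together with a point and a line
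bundle of degree $d$. The point serves only to provide a universal line bundle.
Let $k=\C(S)$, and let $(\Sigma,\Lambda)$ be the generic pair. The field
$\bar k$ is abstractly isomorphic to $\C$. So the algebraic statements proved
above hold over $\bar k$.

The group $\mathrm{Gal}(\bar k/k)$ preserves types. So it preserves $F_\sigma$,
$\delta_\sigma$ and $\overline D_\tau$, and it fixes $u_{\tau\sigma}$. It also
preserves $B_\sigma$, and it commutes with $a$. By Lemma~\ref{albanese},
$v=\alb(u_{\tau\sigma})$ is a Galois invariant torsion point of $B_\sigma$.

Write $\mathbb T$ for the full Tate module. By Lemma~\ref{albanese} again,
$\mathbb TB_\sigma$ embeds equivariantly in $(\mathbb TJ)^{\ell+1}$. The
monodromy group of our family of curves on $H_1(\Sigma,\Z)$ is $Sp(2g,\Z)$. This
contains $-1$, and it contains the sum of $g$ copies of an element of order
three in $SL(2,\Z)$. Hence there are Galois elements $s_2$ and $s_3$ with
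\[ 1+s_2=0\qquad\text{and}\qquad1+s_3+s_3^2=0 \]
on $\mathbb TJ$. The same identities hold on $\mathbb TB_\sigma$, and therefore
on the torsion subgroup $\mathbb TB_\sigma\otimes\Q/\Z$ of $B_\sigma$. Applied
to $v$, they give $2v=3v=0$. This proves (\ref{goal}), and so the theorem for
the generic pair.

\medskip\noindent\emph{Specialization.}
Let $(\Sigma,\Lambda)$ be defined over a discrete valuation ring in which $n$ is
invertible. Then $\M$ exists over this ring and commutes with base change
\cite{Lan}. It is smooth, since $\Hy^2$ of the trace-free deformation complex of
a stable Higgs bundle vanishes. The specialization map \cite[\S20.3]{Ful} takes
the diagonal of the generic fibre to that of the special fibre. A rational
equivalence on the geometric generic fibre is defined over a finite extension of
the fraction field. So the theorem passes from the geometric generic fibre to
the geometric special fibre. Also, the vanishing of a Chow class is unaffected
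by an extension of algebraically closed fields.

The local ring of $S$ at any closed point is dominated by a discrete valuation
ring of $k$. This gives the theorem for every pair over $\C$, and hence over
every algebraically closed field of characteristic zero. In positive
characteristic we lift $(\Sigma,\Lambda)$ to the Witt vectors and specialize
once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cons}]
The pushforward of $\alpha\in\CH_*(Y\times V)$ is obtained by capping
$\alpha\times[\M]$ with the pullback of $[\Delta]$, and projecting along the
complete variety $V$. This proves the first item.

Filter $K_0(\M\times\M)$ by dimension of support. The graded pieces are
quotients of the Chow groups, so by Proposition~\ref{BB} they vanish below
dimension $2m$. Hence $[\cO_\Delta]$ is the image of $[\Delta]$, which is zero.
The pushforward $G_i(V)\to K_i(\M)$ is the integral transform whose kernel is
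the derived pullback of $\cO_\Delta$ to $V\times\M$. It depends only on the
class of this perfect complex in $K_0$. This proves the second item.

The third item follows from (\ref{dual}). The fourth follows from the formula
$j_\M(x)=\mathrm{pr}_{2*}(\mathrm{pr}_1^*x\cup[\Delta])$.
\end{proof}

\section{Conclusion}

The vanishing of the intersection numbers of $\M$ comes from a rational
equivalence, with integer coefficients, in every rank and coprime degree. With
parabolic structures, and in non-coprime degree, we have treated only the
$\Gamma$-invariant part of the diagonal, with rational coefficients. For
$g\geq2$, a parabolic version of Theorem~\ref{endo} would be the natural tool
for the other characters. We have not considered characteristics dividing $n$,
or structure groups other than $SL_n$ and $PGL_n$.

\end{document}
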